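\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{mathtools}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newcommand{\spa}{\medskip}
\newcommand{\mr}[1]{{\mathrm{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ahat}{\widehat{\mathbb{A}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\frY}{\mathfrak{Y}}
\newcommand{\conv}{{\mr{conv}}}
\newcommand{\Spec}{\mr{Spec}}
\newcommand{\Spf}{\mr{Spf}}
\newcommand{\Alg}{\mr{Alg}}
\newcommand{\tube}{\mathopen{]}X\mathclose{[}}
\DeclareMathOperator*{\colim}{colim}

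\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{cons}[subsubsection]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title{The convergent stack and infinitesimal simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D'Addezio's comparison between the cohomology of the
convergent stack and the de Rham cohomology of a tube, over any Noetherian
$p$-complete $p$-torsion free base. The de Rham complex of an isocrystal is its
complex of cochains on the infinitesimal simplices of the tube, so the comparison
morphism is a pullback. It can therefore be studied locally on the stack, where
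the tube is an open polydisc and the coefficients are constant. The proof requires
neither finite generation nor quasi-compactness.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Main results}

A variety $X$ of characteristic $p$ inside a smooth $p$-adic formal scheme has a
\textit{tube} $\tube$, which is an analytic space of characteristic zero. Berthelot
used the de Rham cohomology of tubes to build a $p$-adic cohomology theory
\cite{Ber86}, and Ogus identified it with the cohomology of a site that depends only
on $X$ \cite[Thm.~0.6.6]{OgusCT}. D'Addezio \cite{DAd26} has recently turned this site
into a stack and extended the comparison to general Noetherian bases. The purpose of
this article is to give a simpler proof of his theorem.

\begin{defi}[{\cite[\S 2]{DAd26}}]\label{Stack:d}
Let $A$ be a $p$-complete $p$-torsion free ring and let $\Alg^+_A$ be the category of
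$A$-algebras with the same two properties. For $B\in\Alg_A^+$, put
$N_m(B)\coloneqq\{b\in B\mid b^{p^m}\in pB\}$ and $B_{[m]}\coloneqq B/N_m(B)$. The
\textit{convergent stack} of a scheme $X$ over $A/p$ is the functor on $\Alg_A^+$
given by
$$(X/A)_\conv\coloneqq\colim_m\,(X/A)^{(m)}_\conv,\qquad
(X/A)^{(m)}_\conv(B)\coloneqq \mr{Hom}_A(\Spec(B_{[m]}),X).$$
\end{defi}

\begin{theo}[Corollary \ref{Comparison:c}]\label{IntroComparison:t}
Suppose that $A$ is Noetherian, that $\frY$ is a smooth $p$-adic formal scheme over
$A$, and that $X$ is a closed subscheme of $\frY\otimes_{\Zp}\Fp$. Let $\calM$ be a
convergent isocrystal on $(X/A)_\conv$ and let $\calM^\mr{ad}$ be the flat connection
it induces on $\tube$. Then we have a canonical quasi-isomorphism
$$R\Gamma((X/A)_\conv,\calM)\iso R\Gamma_\mr{dR}(\tube,\calM^\mr{ad}).$$
\end{theo}

For $\frY$ quasi-compact and $\calM$ finitely generated, this is
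\cite[Cor.~4.5.5]{DAd26}, whose case $A=\Zp$ is [\textit{ibid.}, Thm.~1.1.2].

\spa

Our proof uses the simplicial sheaf $S_\bullet$ of \textit{infinitesimal simplices}
of the tube. An $n$-simplex is a tuple of $n+1$ points, any two of which agree to first
order. The vertices have the same image in the convergent stack, so there is an
augmentation $\epsilon\colon S_\bullet\to (X/A)_\conv$. On the other hand, the
normalised cochains on $S_\bullet$ with values in $\calM$ form the de Rham complex
(Lemma \ref{Cochains:l} and Proposition \ref{DeRham:p}). Theorem
\ref{IntroComparison:t} thus becomes a descent statement.

\begin{theo}[Theorem \ref{Descent:t}]
In the situation of Theorem \ref{IntroComparison:t}, the pullback
$$\epsilon^*\colon R\Gamma((X/A)_\conv,\calM)\to R\Gamma(S_\bullet,\calM)$$
is a quasi-isomorphism.
\end{theo}

A statement of this form can be checked after base change along morphisms
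$\Spf(B)\to(X/A)_\conv$. For small $\Spf(B)$, the base change of the tube is the open
unit polydisc over $B$ and that of $\calM$ is constant. All that remains is to
integrate power series.

\spa

The earlier proofs follow one of two methods. The proof in \cite{DAd26} is modelled on
\cite{BdJ11}. It restricts to a smaller site, proves that certain higher limits vanish,
and analyses a \v{C}ech--de Rham double complex by means of a cosimplicial contraction
and a Poincar\'e lemma with coefficients. This settles embeddings in affine space, and
further arguments give the smooth affine case and the global case. The other method is
Grothendieck's linearisation \cite{Gro68}, \cite[\S 6]{BO78}, applied to tubes in
\cite{OgusCT}, \cite{Shi07}, and \cite{LS07}. There one constructs a functor $L$ on
differential operators, computes the cohomology of the sheaves in its image, and
identifies $L(\calM^\mr{ad}\otimes\Omega^\bullet)$ with $\calM\otimes L(\Omega^\bullet)$
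as a complex. One also needs the acyclicity of coherent sheaves on open polydiscs.

\spa

We use none of these steps. The closest argument to ours is Le Stum's
\cite[\S 5]{LS07}. In particular, the idea of testing on objects where the coefficients
are constant comes from linearisation, and $R\epsilon_*\epsilon^*\calM$ takes the place
of the linearised de Rham complex. The gain is that its differentials, its augmentation,
its global sections, and its compatibility with base change are all formal. Moreover, we
keep every limit derived, so that only the acyclicity of affinoids is needed. The
description of forms by infinitesimal simplices is due to Kock \cite{Koc81} and, for
schemes, to Breen--Messing \cite{BM01}; we reprove the case we use. Our contribution is
to obtain the comparison by descent along $\epsilon$. From \cite{DAd26} we import only
definitions.

\subsection{Further directions}
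The argument rests on two features of the convergent stack: it identifies neighbouring
points, and the tube is locally a polydisc over it. One may ask whether it adapts to
stacks for rigid cohomology, such as the one in \cite{Qin26}. We do not pursue this. We
also leave aside the results of \cite{DAd26} on semiperfect schemes, which are
independent of the comparison.

\subsection*{Overview of the paper}
In \S\ref{sec:sheaves} we collect some generalities on cohomology and compute the fibres
of the tube over the stack (Lemma \ref{Fibres:l}). In \S\ref{sec:simplices} we construct
$S_\bullet$ and show that it computes de Rham cohomology (Proposition \ref{DeRham:p}).
In \S\ref{sec:descent} we prove descent along $\epsilon$, first for a polydisc (Lemma
\ref{Poincare:l}) and then in general (Theorem \ref{Descent:t}).

\section{Sheaves on the convergent stack}\label{sec:sheaves}
This section contains the preliminaries. Throughout the article, $A$, $\frY$, and $X$
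are as in Theorem \ref{IntroComparison:t}. We abbreviate the functors of Definition
\ref{Stack:d} to $X_\conv$ and $X_\conv^{(m)}$, and we only consider levels $m\geq 1$.

\subsection{Isocrystals}
A family $\{B\to B_i\}$ in $\Alg_A^+$ is a \textit{covering} if its reduction modulo $p$
is an \'etale covering. The functors $X^{(m)}_\conv$ are sheaves for this topology,
because the Frobenius, and hence $B\mapsto B_{[m]}$, commutes with \'etale base change.
So is $X_\conv$, because every covering has a finite subcovering. We identify $p$-adic
formal schemes over $A$ that are flat over $\Zp$ with the sheaves they represent.

\begin{defi}[{\cite[Def.~2.4.1]{DAd26}}]
A \textit{convergent isocrystal} is a sheaf $\calM$ of $\calO[\tfrac1p]$-modules on the
site of morphisms $\Spf(B)\to X_\conv$ such that $\calM(B)\otimes_BB'\iso\calM(B')$ for
every morphism $\Spf(B')\to\Spf(B)$ of this site.
\end{defi}

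\begin{nota}\label{Resolution:n}
We fix a convergent isocrystal $\calM$ and a resolution $\calM\to\calI^\bullet$ by
injective sheaves of $A$-modules. For a sheaf of sets $F$ over $X_\conv$, let $A[F]$ be
the free sheaf of $A$-modules on $F$. Then $R\Gamma(F,\calM)$ is the complex
$\calI^\bullet(F)=\mr{Hom}(A[F],\calI^\bullet)$. For a simplicial sheaf $F_\bullet$ over
$X_\conv$, the complex $R\Gamma(F_\bullet,\calM)$ is the total complex of
$\calI^\bullet(F_\bullet)$.
\end{nota}

\begin{lemm}[cf. {\cite[Lem.~4.4.1]{DAd26}}]\label{Acyclic:l}
For every $\Spf(B)\to X_\conv$ with $B$ Noetherian, $R\Gamma(\Spf(B),\calM)=\calM(B)$.
\end{lemm}
\begin{proof}
Let $B'$ be the product of the members of a finite covering of $B$, and let
$$C^\bullet\coloneqq(B\to B'\to B'\widehat{\otimes}_BB'\to\cdots)$$
be the augmented \v{C}ech complex. Its terms are Noetherian, being $p$-complete and
Noetherian modulo $p$. By Cartan's criterion \cite[Tag 03F9]{Stacks}, it suffices to
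prove that $M\otimes_BC^\bullet$ is exact for every $B$-module $M$. By passing to filtered
colimits we may take $M$ finitely generated, in which case
$M\otimes_BC^\bullet=\lim_k\,(M/p^k)\otimes_BC^\bullet$. Since $B$ and $B'$ are $p$-torsion
free, $B/p^k\to B'/p^k$ is faithfully flat by the local criterion of flatness. Hence the
complexes in this limit are exact. The transition maps are surjective, so the limit is
exact too.
\end{proof}

\subsection{Locality of cohomology}
Let $\calK$ be a bounded below complex of sheaves of $A$-modules over $X_\conv$. If
$F=\colim_mF_m$ is a sequential colimit of sheaves over $X_\conv$, with arbitrary
transition maps, then the sequence
$$0\to\bigoplus\nolimits_mA[F_m]\xrightarrow{1-\mr{shift}}\bigoplus\nolimits_mA[F_m]\to A[F]\to0$$
is exact. It follows that
\begin{equation}\label{Limit:eq}
R\Gamma(F,\calK)=R\lim_mR\Gamma(F_m,\calK).
\end{equation}
The same argument applies to simplicial sheaves and to increasing unions of open subsets
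of a space.

\begin{lemm}\label{Locality:l}
We have $R\Gamma(F,\calK)=0$ in each of the following cases.
\begin{itemize}
\item[\normalfont{(1)}] $F$ is a formal scheme with a basis of opens $U$ such that
$R\Gamma(U,\calK)=0$.
\item[\normalfont{(2)}] There is an epimorphism $G\to F$ whose \v{C}ech nerve $G_\bullet$
satisfies $R\Gamma(G_n,\calK)=0$ for all $n\geq0$.
\end{itemize}
\end{lemm}
\begin{proof}
We may assume that the terms of $\calK$ are injective. In case (1), its restriction to
the opens of $F$ is a bounded below exact complex of flasque sheaves, so its complex of
global sections is exact. In case (2), the complex $A[G_\bullet]$ resolves $A[F]$. Thus
$\calK(F)$ is quasi-isomorphic to the total complex of $\calK(G_\bullet)$, which is exact.
\end{proof}

\subsection{Tubes and their fibres}
A \textit{chart} is an affine open $\frU=\Spf(R)$ of $\frY$ with an \'etale morphism
$x=(x_1,\dots,x_r)\colon\frU\to\Ahat^r_A$. The charts form a basis of the topology of
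$\frY$. The module $\Omega^1_R$ of continuous differentials over $A$ is free on the
$dx_a$, and we write $df=\sum_a\partial_af\,dx_a$. The value of $f\in R$ at
$y\in\frU(B)$ is denoted by $f(y)\in B$.

\begin{cons}[cf. {\cite[Cons.~3.1.1]{DAd26}}]\label{Tubes:c}
The \textit{tube of level $m$} is the subsheaf $[X]^{(m)}\subseteq\frY$ of points
$y\in\frY(B)$ whose reduction modulo $N_m(B)$ lies in $X$. Reduction defines a morphism
$$\pi\colon[X]^{(m)}\to X^{(m)}_\conv.$$
On a chart where $X$ has ideal $(p,g_1,\dots,g_s)$, the condition on $y$ is that $p$
divides every $g_i(y)^{p^m}$. Over this chart the tube is therefore $\Spf(E_m)$, where
$E_m$ is the $p$-adic completion of
$$R\bigl[g_1^{p^m}/p,\dots,g_s^{p^m}/p\bigr]\subseteq R[\tfrac1p].$$
In particular, $[X]^{(m)}$ is a locally Noetherian formal scheme. Its adic generic fibre
$V_m$ is the open subspace of the generic fibre of $\frY$ given locally by
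$|g_i|^{p^m}\leq|p|$. The \textit{open tube} $\tube$ is the increasing union of the $V_m$.
\end{cons}

\begin{lemm}\label{Fibres:l}
Let $z\in X(B_{[m]})$ have image in a chart $(\frU,x)$, and let $b\in B^r$ be a lift of
$x(z)$. Then
$$\{y\in[X]^{(m)}(B)\mid\pi(y)=z\}\to N_m(B)^r,\qquad y\mapsto x(y)-b,$$
is a bijection. In particular, $\pi$ is an epimorphism of sheaves.
\end{lemm}
\begin{proof}
For $k\geq1$, the closed immersion $\Spec(B_{[m]})\hookrightarrow\Spec(B/p^k)$ is a
homeomorphism. Hence every lift of $z$ lands in $\frU$. \'Etale morphisms have the unique
lifting property along such immersions \cite[Thm.~18.1.2]{EGA}. Letting $k$ grow, we see
that the lifts of $z$ to $\frU(B)$ correspond to the lifts of $x(z)$ to $B^r$. For the
last assertion, note that every $z$ has image in a chart Zariski locally on $\Spf(B)$.
\end{proof}

\section{Infinitesimal simplices}\label{sec:simplices}
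In this section we express the de Rham cohomology of the tube as the cohomology of a
simplicial sheaf over $X_\conv$. The computation also shows that the connection of an
isocrystal is flat.

\subsection{Neighbouring points}
Two points $y,y'\in\frY(B)$ are \textit{neighbours} if $(y,y')$ factors through the first
infinitesimal neighbourhood of the diagonal of $\frY\times_A\frY$. This relation is
reflexive and symmetric. Over a chart, that neighbourhood is $\Spf(R\oplus\Omega^1_R)$,
with projections $f\mapsto f$ and $f\mapsto f+df$. The neighbours of $y\in\frU(B)$ are
thus the points $y'$ given by
\begin{equation}\label{Taylor:eq}
f(y')=f(y)+\sum\nolimits_a(\partial_af)(y)\,w_a,
\end{equation}
where $w=x(y')-x(y)$ ranges over the vectors of $B^r$ such that the matrix
$w\otimes w=(w_aw_b)_{a,b}$ is zero.

\begin{lemm}\label{Neighbours:l}
Every neighbour of a point $y\in[X]^{(m)}(B)$ belongs to $[X]^{(m)}(B)$ and lies in the
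same fibre of $\pi$. Over a chart, two points $y,y'$ of the same fibre are neighbours if
and only if $w=x(y')-x(y)$ satisfies $w\otimes w=0$.
\end{lemm}
\begin{proof}
The first assertion is local on $\Spf(B)$. It follows from \eqref{Taylor:eq}, since
$w_a^2=0$ implies $w_a\in N_m(B)$. For the second, the condition is necessary by the
above. If it holds, \eqref{Taylor:eq} defines a neighbour of $y$ which lies in the same
fibre as $y'$ and has the same coordinates. It equals $y'$ by Lemma \ref{Fibres:l}.
\end{proof}

\begin{cons}\label{Simplices:c}
Let $S_n^{(m)}(B)$ be the set of tuples $(y_0,\dots,y_n)$ of pairwise neighbouring points
of $[X]^{(m)}(B)$. Omitting and repeating vertices makes $S^{(m)}_\bullet$ a simplicial
sheaf. By Lemma \ref{Neighbours:l}, the morphism $\pi$ induces an augmentation
$S^{(m)}_\bullet\to X_\conv^{(m)}$. In the colimit we obtain
$$\epsilon\colon S_\bullet\coloneqq\colim_mS_\bullet^{(m)}\to X_\conv.$$

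Suppose now that $\frY$ is a chart, and put $w_i\coloneqq x(y_i)-x(y_{i-1})$. By Lemmas
\ref{Fibres:l} and \ref{Neighbours:l}, an $n$-simplex amounts to a point $y_0$ of the
tube and vectors $w_1,\dots,w_n\in B^r$ such that $(w_i+\dots+w_j)^{\otimes2}=0$ for all
$i\leq j$. Since $B$ has no $\Z$-torsion, induction on $j-i$ shows that these equations
are equivalent to
\begin{equation}\label{Relations:eq}
w_{i,a}w_{j,b}+w_{i,b}w_{j,a}=0\qquad(1\leq i\leq j\leq n,\ \ 1\leq a,b\leq r).
\end{equation}
Let $\Lambda_n$ be the commutative ring with generators $w_{i,a}$ and relations
\eqref{Relations:eq}, taken modulo its $\Z$-torsion. It is multigraded by the degrees in
$w_1,\dots,w_n$. By the relations with $i=j$, each of these degrees is $0$ or $1$, so
$\Lambda_n$ is finite free over $\Z$. We conclude that
\begin{equation}\label{Simplices:eq}
S_n^{(m)}=\Spf(E_m\otimes_\Z\Lambda_n),
\end{equation}
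where the projection to $\Spf(E_m)$ is the vertex $y_0$.
\end{cons}

\subsection{Cochains and differential forms}
Each vertex $y_i\colon S_n^{(m)}\to[X]^{(m)}$ is a morphism over $X_\conv$. A section
$\mu$ of $\calM$ on the tube therefore has pullbacks $\mu(y_i)\in\calM(S_n^{(m)})$.

\begin{cons}\label{Connection:c}
Suppose that $\frY$ is a chart and put $M_m\coloneqq\calM(E_m)$. By \eqref{Simplices:eq},
we have $\calM(S_1^{(m)})=M_m\oplus(M_m\otimes_R\Omega^1_R)$, and the second summand
consists of the sections that vanish on the diagonal. We define
$$\nabla\colon M_m\to M_m\otimes_R\Omega^1_R,\qquad\nabla\mu\coloneqq\mu(y_1)-\mu(y_0).$$
The identity $f(y_1)=f(y_0)+df$ holds for $f\in R[\tfrac1p]$, hence for
$f\in E_m[\tfrac1p]$ by continuity. Thus $\nabla$ satisfies the Leibniz rule and extends
to a connection on $M_m\otimes_{E_m}\calO_{V_m}$. By the isocrystal condition, these
connections are compatible when the chart and the level vary. For general $\frY$ they glue
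to a module with connection $\calM^\mr{ad}$ on $\tube$.

\spa

This is the connection of \cite[Cons.~4.3.1]{DAd26}. The square-zero extension used there
is the ring of $S_1^{(m)}$, because $d(g^{p^m}/p)=p^{m-1}g^{p^m-1}dg$ identifies
$\Omega^1_{E_m/A}$ modulo torsion with $E_m\otimes_R\Omega^1_R$.
\end{cons}

Recall that a cochain of a cosimplicial module is \textit{normalised} if all the
codegeneracies kill it. The normalised cochains form a subcomplex, whose inclusion is a
quasi-isomorphism.

\begin{lemm}[cf. {\cite[Thm.~1.11]{BM01}}]\label{Cochains:l}
If $\frY$ is a chart, then $\nabla$ is flat, and the formula
\begin{equation}\label{Theta:eq}
\theta(\mu\,df_1\wedge\dots\wedge df_n)=\mu(y_0)\prod_{i=1}^n\bigl(f_i(y_i)-f_i(y_{i-1})\bigr)
\qquad(\mu\in M_m,\ f_i\in R)
\end{equation}
defines an isomorphism from $M_m\otimes_R\Omega_R^\bullet$ to the normalised complex of
$\calM(S_\bullet^{(m)})$. It induces a quasi-isomorphism
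$$M_m\otimes_R\Omega^\bullet_R\iso R\Gamma(S_\bullet^{(m)},\calM).$$
\end{lemm}
\begin{proof}
By \eqref{Simplices:eq}, we have $\calM(S_n^{(m)})=M_m\otimes_\Z\Lambda_n$. The $n$
degeneracies identify $S^{(m)}_{n-1}$ with the loci $w_i=0$, so the normalised cochains
are those of multidegree $(1,\dots,1)$. This part of $\Lambda_n\otimes\Q$ is generated by
the monomials $w_{1,a_1}\cdots w_{n,a_n}$, and \eqref{Relations:eq} says precisely that
exchanging two of the indices $a_i$ changes the sign. It is therefore $\bigwedge^n\Q^r$.
Since $M_m$ is a $\Q$-vector space, we get an isomorphism $\theta$ in each degree which
satisfies \eqref{Theta:eq} when the $f_i$ are coordinates. The formula follows for all
$f_i$, because \eqref{Taylor:eq} at the point $y_0$ gives
$f(y_i)-f(y_{i-1})=\sum_a(\partial_af)(y_0)\,w_{i,a}$.

\spa

Let $\delta$ be the cosimplicial differential and let $c(y_0,\dots,y_n)$ be the product
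over $i$ in \eqref{Theta:eq}. Then $c$ is the cup product
$\delta f_1\cup\dots\cup\delta f_n$, so $\delta c=0$. Every face except the zeroth
preserves $y_0$, whence
\begin{align*}
\delta\bigl(\mu(y_0)\,c\bigr)
&=\bigl(\mu(y_1)-\mu(y_0)\bigr)\,c(y_1,\dots,y_{n+1})+\mu(y_0)\,\delta c\\
&=\theta(\nabla\mu\wedge df_1\wedge\dots\wedge df_n).
\end{align*}
Thus $\delta\theta=\theta\nabla$, and $\nabla^2=0$ follows from $\delta^2=0$. The last
assertion follows from Lemma \ref{Acyclic:l}, applied to the Noetherian rings
$E_m\otimes_\Z\Lambda_n$.
\end{proof}

To pass to the generic fibre we use Tate acyclicity in Huber's form
\cite[Thms.~2.2 and 2.5]{Hub94}: if $E\in\Alg_A^+$ is Noetherian, the generic fibre $V$ of
$\Spf(E)$ is an adic space, and
\begin{equation}\label{Tate:eq}
R\Gamma(V,M\otimes_E\calO_V)=M
\end{equation}
for every finitely generated $E[\tfrac1p]$-module $M$. This extends to all
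$E[\tfrac1p]$-modules, since cohomology on the spectral space $V$ commutes with filtered
colimits.

\begin{prop}\label{DeRham:p}
For arbitrary $\frY$, the maps $\theta$ induce a canonical isomorphism
$$R\Gamma(S_\bullet,\calM)\simeq R\Gamma_\mr{dR}(\tube,\calM^\mr{ad})$$
in the derived category of $A$-modules.
\end{prop}
\begin{proof}
Let $\calD_m$ be the de Rham complex of $\calM^\mr{ad}$ on $V_m$ and let
$\mr{sp}\colon V_m\to\frY$ be the specialisation map. Formula \eqref{Theta:eq} involves no
coordinates, so the maps $\theta$ glue. We get morphisms of complexes of Zariski sheaves
on $\frY$
$$R\mr{sp}_*\calD_m\longleftarrow\mr{sp}_*\calD_m\xrightarrow{\ \theta\ }
\bigl(\frU\mapsto R\Gamma(S_\bullet^{(m)}|_\frU,\calM)\bigr),$$
where the last term is the complex of flasque sheaves given by Notation
\ref{Resolution:n}. Both are quasi-isomorphisms on sections over every chart, by
\eqref{Tate:eq} and Lemma \ref{Cochains:l}. If we compute $R\mr{sp}_*\calD_m$ from one
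injective resolution of the de Rham complex on $\tube$, both commute strictly with the
change of level. Applying $R\lim_mR\Gamma(\frY,-)$ and using \eqref{Limit:eq} at the two
ends gives the result.
\end{proof}

\section{Descent to the convergent stack}\label{sec:descent}
It remains to prove that $\epsilon^*$ is a quasi-isomorphism. We do this by hand for the
origin of affine space (Lemma \ref{Poincare:l}) and deduce the general case by base change
(Theorem \ref{Descent:t}).

\subsection{The Poincar\'e lemma for a polydisc}
Let $B\in\Alg^+_A$ be Noetherian. We apply the previous constructions over the base $B$,
to the origin $\Spec(B/p)$ of the special fibre of $\Ahat^r_B$. The convergent stack is
then $\Spf(B)$ itself, and the tube of level $m$ is the functor $B'\mapsto N_m(B')^r$. We
write $P_{B,\bullet}=\colim_mP^{(m)}_{B,\bullet}$ for the resulting simplicial sheaf of
Construction \ref{Simplices:c}. The next lemma is the classical Poincar\'e lemma for an
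open polydisc.

\begin{lemm}[cf. {\cite[Lem.~4.1.1]{DAd26}}]\label{Poincare:l}
For every $\Spf(B)\to X_\conv$ with $B$ Noetherian, the pullback
$R\Gamma(\Spf(B),\calM)\to R\Gamma(P_{B,\bullet},\calM)$ is a quasi-isomorphism.
\end{lemm}
\begin{proof}
The ring $D_m$ of the tube of level $m$ is the $p$-adic completion of
$B[t_a,\,t_a^{p^m}/p]_{1\leq a\leq r}$. The latter is a free $B$-module on the elements
$t^\alpha/p^{e(\alpha)}$, where $e(\alpha)=\sum_a\lfloor\alpha_a/p^m\rfloor$. Writing $v$
for the $p$-adic order on $B[\tfrac1p]$, we get
$$D_m[\tfrac1p]=\Bigl\{\sum\nolimits_\alpha b_\alpha t^\alpha\ \Big|\
b_\alpha\in B[\tfrac1p],\ \ v(b_\alpha)+|\alpha|p^{-m}\to\infty\Bigr\}.$$
Give $t^\alpha dt_I$ the weight $|\alpha|+|I|$. The de Rham complex of $D_m[\tfrac1p]$
over $B$ splits as $B[\tfrac1p]\oplus Q_m$, where $Q_m$ consists of the forms with no term
of weight $0$.

\spa

Put $M\coloneqq\calM(B)$. Its elements are horizontal, since their pullbacks along $y_0$
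and $y_1$ agree. By Lemma \ref{Acyclic:l}, Lemma \ref{Cochains:l}, and \eqref{Limit:eq},
the morphism in the statement is therefore the inclusion
$$M\to M\oplus R\lim_m\,(M\otimes_BQ_m).$$
It suffices to show that each restriction $Q_{m+1}\to Q_m$ is $B$-linearly homotopic to
zero. Indeed, the transition maps of the tower $M\otimes_BQ_m$ then vanish on cohomology,
so its derived limit is zero.

\spa

Let $\iota$ be the contraction with $\sum_at_a\partial_a$. Both $d$ and $\iota$ preserve
weights, and by Cartan's formula $d\iota+\iota d$ is multiplication by $k$ in weight $k$.
Define $h$ termwise as $\iota/k$ in weight $k>0$. Dividing by $k$ lowers $v$ by at most
$\log_pk$, while
$$k\,(p^{-m}-p^{-m-1})-\log_pk\to\infty.$$
Hence $h$ maps $Q_{m+1}$ into $Q_m$, and $dh+hd$ is the restriction.
\end{proof}

\subsection{The comparison theorem}
We now return to the general situation.

\begin{theo}\label{Descent:t}
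The pullback $\epsilon^*\colon R\Gamma(X_\conv,\calM)\to R\Gamma(S_\bullet,\calM)$ is a
quasi-isomorphism.
\end{theo}
\begin{proof}
For a sheaf $F$ over $X_\conv$, put
$$\calK(F)\coloneqq\mr{Cone}\bigl(R\Gamma(F,\calM)\to
R\Gamma(F\times_{X_\conv}S_\bullet,\calM)\bigr).$$
The functor $F\mapsto\calI^j(F\times_{X_\conv}S_n)$ is the sheaf
$\mathcal{H}om(A[S_n],\calI^j)$, which is injective because $A[S_n]$ is flat. So $\calK$ is
a bounded below complex of injective sheaves and $\calK(F)=R\Gamma(F,\calK)$. We have to
prove that $R\Gamma(X_\conv,\calK)=0$.

\spa

Say that a morphism $\Spf(B)\to X_\conv$ is \textit{small} if $B$ is Noetherian and the
morphism comes from a point $z\in X(B_{[m_0]})$ with image in a chart. In this case,
choose a lift $b\in B^r$ of $x(z)$. By Lemmas \ref{Fibres:l} and \ref{Neighbours:l},
applied to all $B$-algebras in $\Alg_A^+$, the map $y\mapsto x(y)-b$ on vertices gives
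compatible isomorphisms
$$\Spf(B)\times_{X^{(m)}_\conv}S_\bullet^{(m)}\iso P^{(m)}_{B,\bullet}\qquad(m\geq m_0).$$
Filtered colimits commute with fibre products, so
$\Spf(B)\times_{X_\conv}S_\bullet\simeq P_{B,\bullet}$ over $\Spf(B)$. Lemma
\ref{Poincare:l} now gives $R\Gamma(\Spf(B),\calK)=0$.

\spa

Next, let $G_\bullet$ be the \v{C}ech nerve of the epimorphism
$\pi\colon[X]^{(m)}\to X_\conv^{(m)}$. By Lemma \ref{Fibres:l}, the part of $G_n$ over a
chart is the functor $B\mapsto N_m(B)^{rn}$ on $\Alg^+_{E_m}$. This is the tube of level
$m$ of the origin in $\Ahat^{rn}_{E_m}$, which is a Noetherian affine formal scheme. Thus
$G_n$ is a formal scheme with a basis of small opens. The two parts of Lemma
\ref{Locality:l} give in turn $R\Gamma(G_n,\calK)=0$ and
$R\Gamma(X^{(m)}_\conv,\calK)=0$. We conclude by \eqref{Limit:eq}.
\end{proof}

\begin{coro}\label{Comparison:c}
Let $A$ be Noetherian, $p$-complete, and $p$-torsion free, and let $X$ be a closed
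subscheme of the special fibre of a smooth $p$-adic formal scheme $\frY$ over $A$. For
every convergent isocrystal $\calM$ on $(X/A)_\conv$, restriction to infinitesimal
simplices defines a canonical quasi-isomorphism
$$R\Gamma((X/A)_\conv,\calM)\iso R\Gamma_\mr{dR}(\tube,\calM^\mr{ad}).$$
\end{coro}
\begin{proof}
Combine Theorem \ref{Descent:t} with Proposition \ref{DeRham:p}. The morphism is built
from $\epsilon$ and \eqref{Theta:eq}, so it depends on no choices.
\end{proof}

\end{document}
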